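\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \R {{\mathbb R}}
\def \C {{\mathbb C}}
\def \bG {{\mathbf G}}
\def \g {\mathfrak{g}}
\def \p {\mathfrak{p}}
\def \n {\mathfrak{n}}
\def \fa {\mathfrak{a}}
\def \fk {\mathfrak{k}}
\def \cO {{\mathcal O}}
\def \cE {{\mathcal E}}
\def \Ad {{\mathrm{Ad}}}
\def \AC {{\mathrm{AC}}}
\def \ep {\varepsilon}
\def \la {\langle}
\def \ra {\rangle}

\begin{document}
\title[Real conjugacy classes and Bruhat cells]
{On intersections of real conjugacy classes with Bruhat cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

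\begin{abstract}
Let $G$ be a real reductive group with a minimal parabolic subgroup $P$. We give a criterion for a regular semisimple conjugacy class of $G$ to meet a Bruhat cell $PwP$. The question reduces to elliptic classes, and for these the answer is governed by the wave front set of a discrete series representation. For the unitary, symplectic and orthogonal groups of any signature we make the answer explicit. The Krein signs of the eigenvalues determine one conjugacy class in the Weyl group, and $PwP$ is met if and only if $w$ lies above an element of that class.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

\subsection{The main results}
Let $\bG$ be a connected reductive algebraic group over $\R$, let $G=\bG(\R)$, and let $P$ be a minimal parabolic subgroup of $G$. Then $G$ is the disjoint union of the cells $PwP$, where $w$ runs over the relative Weyl group $W$. For $g\in G$, put
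\[
W(g)=\{w\in W:\ \text{the conjugacy class of $g$ meets $PwP$}\}.
\]

E. Ellers and N. Gordeev \cite{EG1, EG2} asked for a description of such sets in Chevalley groups over a field. Most of what is known is over algebraically closed fields. There the largest cell that meets a class enters the dimension formula for spherical classes of N. Cantarini, G. Carnovale and M. Costantini \cite{CCC} and its twisted version by J.-H. Lu \cite{Lu}; see also \cite{CLT}. The small cells give G. Lusztig's map $\Phi$ from classes in $W$ to unipotent classes \cite{L1}. Regular semisimple classes meet every cell, and the geometry of the intersections is studied in \cite{HL}. Over $\R$ it is no longer true that they meet every cell. We shall see, for instance, that an open set of elements of $Sp(2q,\R)$ has $W(g)=\{w_0\}$, where $w_0$ is the longest element. This paper describes $W(g)$ for regular semisimple $g$ in a real group.

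A regular semisimple element is \emph{elliptic} if its centralizer is compact modulo the center. Every regular semisimple element is conjugate to an elliptic element $g$ of a standard Levi subgroup $L_J$. We write $W_J(g)\subset W_J$ for the corresponding set computed in $L_J$, and $W^J$ for the set of those $v\in W$ that have minimal length in $vW_J$.

If $\bG$ is adjoint, an elliptic element can be written as $g=\exp X$, where $X$ lies in a compact Cartan subalgebra and
\begin{equation}\label{eq-short}
0<|\alpha(X)|<2\pi\quad\text{for every root }\alpha
\end{equation}
(see Remark \ref{re-adjoint}). The \emph{asymptotic cone} $\AC(X)$ is the set of limits of sequences $s_n\Ad_{h_n}X$, with $h_n\in G$ and $s_n\to 0^+$. It is a finite union of real nilpotent orbits. By a theorem of W. Rossmann \cite{Ro}, it is the wave front set of the discrete series representations attached to the Weyl chamber of $X$. Finally, call $x\in G$ \emph{transversal} if $\Ad_x$ fixes no non-zero vector in the nilradical $\n$ of the Lie algebra of $P$.

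\begin{theorem}\label{th-main}
Let $g\in G$ be regular semisimple, and let $w\in W$.

1) Suppose that $g$ is an elliptic element of $L_J$. Then $w\in W(g)$ if and only if $w\geq vyv^{-1}$ for some $v\in W^J$ and $y\in W_J(g)$.

2) Suppose that $\bG$ is adjoint and that $g=\exp X$ is elliptic, with $X$ as in \eqref{eq-short}. Then $w\in W(g)$ if and only if $\exp(\AC(X))\cap PwP$ contains a transversal element.
\end{theorem}

The closest earlier result that we know of is in the Lie algebra: by B. Harris \cite{Ha}, a real orbit meets a Slodowy slice exactly when its asymptotic cone does. That statement rests on the contracting action on the slice, which has no counterpart on a Bruhat cell. In $\S$\ref{sec-proof} we use instead a moment map equation, in the manner of G. Kempf and L. Ness \cite{KN}, to keep a degenerating family of points of the cell bounded.

The second part of the paper gives a closed formula for $W(g)$ when $G$ is one of the groups
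\begin{equation}\label{eq-classical}
U(p,q),\qquad Sp(2q,\R),\qquad SO(p,q)\qquad (p\geq q).
\end{equation}
Here $W$ consists of the signed permutations of $q$ letters, with an even number of signs in the case of $SO(q,q)$. Let $V$ be the defining space. Let $V_\C=V$ in the unitary case and $V_\C=V\otimes\C$ otherwise. The form on $V$ gives an invariant Hermitian form $h$ on $V_\C$ of Witt index $q$; for a symplectic form $\omega$ one takes $h(x,y)=i\omega(x,\bar y)$.

Let $g\in G$ have distinct eigenvalues on $V_\C$. Each eigenvalue of modulus $1$ has a \emph{Krein sign}, the sign of $h$ on its eigenline. Reading these signs around the unit circle gives a cyclic word $\ep^{(1)}$ in $+$ and $-$. A \emph{run} of a cyclic word is a maximal string of equal letters. As long as both signs occur in $\ep^{(i)}$, let $2\pi_i$ be its number of runs, and let $\ep^{(i+1)}$ be the result of deleting one letter from each run. This defines a partition $\pi(g)=(\pi_1\geq \pi_2\geq\cdots)$. For example,
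\[
{+}{+}{+}{-}{+}{-}{-}{+}{-}{-}\ \longrightarrow\ {+}{+}{-}{-}\ \longrightarrow\ {+}{-}
\qquad\text{gives}\qquad \pi=(3,1,1).
\]
Let $\cO(g)$ be the conjugacy class in $W$ whose elements have
\begin{itemize}
\item negative cycles of lengths $\pi_1,\pi_2,\ldots$;
\item a positive $1$-cycle for each pair of eigenvalues $\{z,1/\bar z\}$ with $|z|>1$, where $z$ is required to be real unless $G$ is unitary;
\item if $G$ is not unitary, a positive $2$-cycle for each quadruple of eigenvalues $\{z,\bar z,1/z,1/\bar z\}$ with $|z|>1$ and $z\notin\R$.
\end{itemize}
If $G=SO(q,q)$ and only positive $2$-cycles occur, this describes two classes. We then take the one that meets $W_J$, with $J$ as in Theorem \ref{th-main}.

\begin{theorem}\label{th-classical}
Let $G$ be as in \eqref{eq-classical}, and let $g\in G$ have distinct eigenvalues. The conjugacy class of $g$ meets $PwP$ if and only if $w\geq u$ for some $u\in\cO(g)$.
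\end{theorem}

\begin{corollary}\label{co-length}
Assume in addition that $q\geq 1$ and that all eigenvalues of $g$ have modulus $1$. The least length of an element of $W(g)$ is
\[
q+2\sum_i (i-1)\pi_i ,
\]
minus the number of parts of $\pi(g)$ if $G=SO(q,q)$. One has $W(g)=\{w_0\}$ if and only if the word of Krein signs has exactly two runs.
\end{corollary}

For $U(q,q)$ and $Sp(2q,\R)$, Theorem \ref{th-classical} says in particular that such an element $g$ is conjugate into a Coxeter cell exactly when its Krein signs alternate. This is an interlacing condition of the kind found by F. Beukers and G. Heckman \cite{BH}. The deletion rule itself is not new. It computes the conserved quantities of the periodic box-ball system \cite{YYT}, and similar rules compute moment map images of orbit closures in flag varieties \cite{Ya}.

These results do not settle the whole problem of Ellers and Gordeev over $\R$. We say nothing about arbitrary non-regular classes. For exceptional groups, Theorem \ref{th-main} reduces the question to finitely many unipotent classes, but we carry out the computation only for $G_2$ (Example \ref{ex-G2}). We do not know whether $W(g)$ is generated by a single conjugacy class of $W$ in all types.

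\subsection{Notation}
The Lie algebras of $G$ and $P$ are $\g$ and $\p$. The set of simple reflections, the length function and the Bruhat order of $W$ are denoted by $S$, $l$ and $\leq$. In the real topology, the closure of $PwP$ is the union of the cells $PyP$ with $y\leq w$ \cite[$\S$3]{BT}. A subset of $W$ is an \emph{upper set} if with each $y$ it contains all $w\geq y$. For a conjugacy class $\cO$ in $W$, let $\cO_{\min}$ be its set of elements of minimal length, and put
\[
W_{\geq\cO}=\{w\in W:\ w\geq u\ \text{for some }u\in\cO\}.
\]
The class $\cO$ is \emph{elliptic} if it meets no proper subgroup $W_J$, $J\subset S$.

\begin{remark}\label{re-adjoint}
The set $W(g)$ consists of the relative positions of the pairs $(x,gx)$ with $x\in G/P$. It therefore depends only on the image of $g$ in the adjoint group, so part 2) of Theorem \ref{th-main} computes the sets $W_J(g)$ needed in part 1).

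Let $\bG$ be adjoint and $g$ elliptic. Then $g$ lies in a compact maximal torus, and any logarithm of $g$ in that torus lies in an open alcove. Since $\bG$ is adjoint, every alcove has a vertex in the kernel of $\exp$. Translating this vertex to $0$ gives a logarithm that satisfies \eqref{eq-short}.
\end{remark}

\section{Proof of Theorem \ref{th-main}}\label{sec-proof}

\subsection{Two lemmas on transversal elements}
Transversality is an open condition on $x\in G$.

\begin{lemma}\label{le-open}
Let $x$ be a transversal element in the closure of $PwP$, and let $\mathcal U$ be a neighborhood of $x$ in $G$. Then every $x'\in G$ close enough to $x$ is conjugate to an element of $\mathcal U\cap PwP$.
\end{lemma}

\begin{proof}
For $x'\in G$, define $\phi_{x'}:G\times P\to G$ by $\phi_{x'}(a,b)=ax'a^{-1}b$. After left translation, the image of the differential of $\phi_x$ at $(1,1)$ is $(\Ad_x^{-1}-1)\g+\p$. Its orthogonal complement under a non-degenerate invariant form is $\{\xi\in\n:\Ad_x\xi=\xi\}$, which is zero. So $\phi_x$ is a submersion at $(1,1)$.

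Choose neighborhoods $\mathcal V$ of $(1,1)$ and $\mathcal U'$ of $x$ such that $ax'a^{-1}\in\mathcal U$ for all $(a,b)\in\mathcal V$ and $x'\in\mathcal U'$. By the implicit function theorem, we may shrink $\mathcal U'$ so that $\phi_{x'}(\mathcal V)\supset\mathcal U'$ for every $x'\in \mathcal U'$. Since $\mathcal U'$ meets $PwP$, there is $(a,b)\in\mathcal V$ with $ax'a^{-1}b\in PwP$. Then $ax'a^{-1}\in\mathcal U\cap PwP$.
\end{proof}

Call $g$ \emph{totally transversal} if all of its conjugates are transversal. Regular semisimple elements have this property, and so do elements with compact centralizer.

\begin{lemma}\label{le-constant}
If $g$ is totally transversal, then $W(g)$ is an upper set. Moreover, $W(g)$ is constant along any continuous path of totally transversal elements.
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{le-open} with $x'=x$. For the second, let $g_n\to g$ with $g$ totally transversal. If $w\in W(g)$, then $w\in W(g_n)$ for large $n$ by Lemma \ref{le-open}.

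Conversely, suppose that $w\in W(g_n)$ for infinitely many $n$. As $G/P$ is compact, we have $k_ng_nk_n^{-1}\in PwP$ for these $n$, with $k_n$ in a fixed compact set. So a conjugate of $g$ lies in the closure of $PwP$, and $w\in W(g)$ by Lemma \ref{le-open}.
\end{proof}

\begin{remark}\label{re-disconnected}
The proofs of Lemma \ref{le-open} and of the second assertion of Lemma \ref{le-constant} do not use that $\bG$ is connected. They apply to $O(p,q)$, with $P$ the stabilizer of a maximal isotropic flag.
\end{remark}

\subsection{Proof of part 1)}
Write $L=L_J$ and $P_L=P\cap L$. For $v\in W^J$ one has $vP_Lv^{-1}\subset P$, and hence
\begin{equation}\label{eq-levi}
v(P_LyP_L)v^{-1}\subset P(vyv^{-1})P\qquad (y\in W_J).
\end{equation}
So $vyv^{-1}\in W(g)$ whenever $y\in W_J(g)$. Since $W(g)$ is an upper set, the condition in part 1) is sufficient.

Conversely, let $w\in W(g)$, and let $Z$ be the set of cosets $aP$ such that $a^{-1}ga$ lies in the closure of $PwP$. It is a non-empty closed subset of $G/P$, stable under the centralizer of $g$. Choose a real cocharacter $\chi$ of $\bG$ whose centralizer in $G$ is $L$. As $g\in L$, the set $Z$ is stable under $\chi$. So it contains a fixed point of $\chi$, namely the limit of $\chi(t)z$ as $t\to0$ for any $z\in Z$. The fixed points of $\chi$ in $G/P$ are the cosets $av^{-1}P$ with $a\in L$ and $v\in W^J$. For such a point of $Z$, let $y\in W_J(g)$ be defined by $a^{-1}ga\in P_LyP_L$. Then \eqref{eq-levi} shows that $vyv^{-1}\leq w$.

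\subsection{A moment map equation}\label{subsec-moment}
Assume now that $\bG$ is adjoint, and regard $G$ as a closed subgroup of $GL(\g)$. Fix a Cartan involution $\sigma$, with Iwasawa decomposition $\g=\fk\oplus\fa\oplus\n$, and let $AN\subset P$ be the connected subgroup with Lie algebra $\fa\oplus\n$. Give $\g$ the inner product defined by $\sigma$ and the Killing form, and give ${\rm End}(\g)$ the Hilbert--Schmidt inner product. Both are denoted by $\la\,,\,\ra$.

The group $G$ acts on ${\rm End}(\g)$ by conjugation. We write $a\cdot x$ for this action and $Y\cdot x$ for its differential. The adjoint of the operator $x\mapsto Y\cdot x$ is $x\mapsto Y^*\cdot x$, where $Y^*=-\sigma(Y)$. Fix $H\in\fa$ on which all roots of $\n$ are positive, and consider the following equation for $x\in G$:
\begin{equation}\label{eq-moment}
\la Y\cdot x,\,x\ra=-\la H,Y\ra\qquad\text{for all }Y\in\g.
\end{equation}

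\begin{lemma}\label{le-solve}
Every elliptic element of $G$ is conjugate under $P$ to a solution of \eqref{eq-moment}.
\end{lemma}

\begin{proof}
Let $x$ be elliptic. Let $\beta:AN\to\R$ be the homomorphism with differential $Y\mapsto\la H,Y\ra$, and put
\[
f(b)=\tfrac12\|b\cdot x\|^2+\beta(b)\qquad (b\in AN).
\]
The class of $x$ is closed and its centralizer is compact. So $a\mapsto\|a\cdot x\|$ is a proper semialgebraic function on $G$, and therefore $\|a\cdot x\|\geq\|a\|^{\delta}$ for some $\delta>0$ when $\|a\|$ is large. On the other hand $|\beta(b)|=O(\log\|b\|)$. Thus $f$ has a minimum, say at $b_0$.

Differentiating $f(e^{tY}b_0)$ at $t=0$ shows that $b_0\cdot x$ satisfies \eqref{eq-moment} for $Y\in\fa\oplus\n$. For $Y\in\fk$, both sides of \eqref{eq-moment} are zero.
\end{proof}

\begin{lemma}\label{le-bounded}
1) Every solution of \eqref{eq-moment} is transversal.

2) The solutions of \eqref{eq-moment} that are conjugate into a given compact subset of $G$ form a bounded set.
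\end{lemma}

\begin{proof}
1) Suppose that $\xi\in\n$ is fixed by $\Ad_x$, so that $\xi\cdot x=0$. Take $Y=[\xi,\xi^*]$. The left side of \eqref{eq-moment} is
\[
\|\xi^*\cdot x\|^2-\|\xi\cdot x\|^2=\|\xi^*\cdot x\|^2\geq0 .
\]
The right side is $-\la[H,\xi],\xi\ra$, which is negative unless $\xi=0$.

2) Suppose that $x_n$ are such solutions and that $\|x_n\|\to\infty$. Let $z\neq0$ be a limit point of $x_n/\|x_n\|$. Dividing \eqref{eq-moment} by $\|x_n\|^2$ gives $\la Y\cdot z,z\ra=0$ for all $Y\in\g$. The same then holds for $Y\in\g\otimes\C$ and the Hermitian extension of the inner product. By \cite{KN}, the $\bG(\C)$-orbit of $z$ in ${\rm End}(\g)\otimes\C$ is closed. Hence some homogeneous invariant polynomial $F$ of positive degree has $F(z)\neq0$. But $F(x_n)$ is bounded, so $F(x_n/\|x_n\|)\to0$. This is a contradiction.
\end{proof}

\subsection{Proof of part 2)}
By \eqref{eq-short}, $\exp(sX)$ is elliptic for $0<s\leq1$. Lemma \ref{le-constant} gives $W(\exp(sX))=W(g)$ for all such $s$.

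Suppose that $u\in\exp(\AC(X))\cap PwP$ is transversal. Then $u$ is a limit of conjugates of elements $\exp(s_nX)$ with $s_n\to0^+$. By Lemma \ref{le-open}, $w\in W(\exp(s_nX))=W(g)$ for large $n$.

Conversely, let $w\in W(g)$, and put $s_n=1/n$. The cell $PwP$ is stable under conjugation by $P$. By Lemma \ref{le-solve}, it therefore contains solutions $x_n=\exp(s_n\Ad_{h_n}X)$ of \eqref{eq-moment}. By Lemma \ref{le-bounded}, we may assume that $x_n$ converges in ${\rm End}(\g)$ to some $u$. The eigenvalues of $x_n$ tend to $1$, so $u$ is a unipotent element of $G$. The principal logarithm is continuous at $u$, and so
\[
\log u=\lim s_n\Ad_{h_n}X\in\AC(X).
\]
Now $u$ lies in the closure of $PwP$ and satisfies \eqref{eq-moment}, so it is transversal. By Lemma \ref{le-open}, there are conjugates of $u$ in $PwP$ arbitrarily close to $u$, and those close enough are transversal. They lie in $\exp(\AC(X))$. This completes the proof of Theorem \ref{th-main}.

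\subsection{The case of split groups}\label{subsec-split}
Let $\bG$ be split and adjoint, so that $P=B$ is a Borel subgroup. Let $\cO$ be an elliptic class in $W$, and let $w\in\cO_{\min}$. By \cite[Theorem 5.2]{L1}, every element of $BwB$ has a finite centralizer in $B$, and is therefore transversal. So for elliptic $g=\exp X$, Theorem \ref{th-main} takes the form
\begin{equation}\label{eq-split}
w\in W(g)\iff \exp(\AC(X))\cap BwB\neq\emptyset .
\end{equation}
By \cite[Theorem 0.4]{L1}, a necessary condition for this is that Lusztig's class $\Phi(\cO)$ lie in the Zariski closure of $\exp(\AC(X))$. Example \ref{ex-G2} shows that this condition is not sufficient. Proposition \ref{pr-elliptic} below shows that the cells in \eqref{eq-split} determine all of $W(g)$.

\section{The classes $\cO(g)$}\label{sec-classes}

\subsection{Properties of $W(g)$}
In this subsection $G$ is arbitrary. A \emph{cyclic shift} replaces $w\in W$ by $sws$, where $s\in S$ and $l(sws)=l(w)$. We use three results of M. Geck and G. Pfeiffer \cite[$\S\S$3.1--3.2]{GP}.
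\begin{itemize}
\item[(a)] If $w$ does not have minimal length in its class, a sequence of cyclic shifts takes $w$ to some $w'$ with $l(sw's)=l(w')-2$ for some $s\in S$.
\item[(b)] If $\cO$ is elliptic, any two elements of $\cO_{\min}$ are related by cyclic shifts.
\item[(c)] Let $u\in\cO_{\min}$, and let $J'$ be the set of simple reflections that occur in $u$. Then the class of $u$ in $W_{J'}$ is elliptic. If $\cO$ contains an elliptic class $\cO_J$ of $W_J$, there is $v\in W^J$ with $vJv^{-1}=J'$ and $v^{-1}uv\in\cO_J$.
\end{itemize}
Call a subset of $W$ \emph{saturated} if it is an upper set and is stable under cyclic shifts. The arguments in the next lemma and proposition are standard; compare \cite{EG1, He}.

\begin{lemma}\label{le-saturated}
1) The sets $W_{\geq\cO}$ are saturated, and so is $W(g)$ for totally transversal $g$.

2) A saturated set that contains $\cO_{\min}$ contains $W_{\geq\cO}$.
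\end{lemma}

\begin{proof}
1) A non-trivial cyclic shift interchanges $sy$ and $ys$ for some $y$ with $sy>y$ and $ys>y$. The cells of these elements are $PsP\cdot PyP$ and $PyP\cdot PsP$, which meet the same conjugacy classes. With Lemma \ref{le-constant}, this shows that $W(g)$ is saturated.

If $u\leq ys$, then $u\leq y$ or $us\leq y$, and so $u\leq sy$ or $sus\leq sy$. The same holds with the two sides exchanged. Hence $W_{\geq\cO}$ is saturated.

2) It is enough to show that the set contains each $w\in\cO$. This follows from (a) by induction on $l(w)$, since $sw's<w'$.
\end{proof}

\begin{proposition}\label{pr-elliptic}
Let $g$ be elliptic, and let $\cE(g)$ be the set of elliptic classes $\cO$ in $W$ such that $\cO_{\min}$ meets $W(g)$. Then
\[
W(g)=\bigcup_{\cO\in\cE(g)}W_{\geq\cO}.
\]
\end{proposition}

\begin{proof}
The right side is contained in $W(g)$ by (b) and Lemma \ref{le-saturated}. For the other inclusion, let $w\in W(g)$, and use induction on $l(w)$.

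Suppose first that $w$ has minimal length in its class $\cO$. Since $g$ lies in no proper parabolic subgroup of $G$, the element $w$ lies in no proper $W_J$. By (c), $\cO$ is elliptic, so $\cO\in\cE(g)$.

Otherwise take $w'$ and $s$ as in (a). Then $w'\in W(g)$. Every element of $Pw'P=PsP\cdot Psw'P$ is conjugate into
\[
Psw'P\cdot PsP=Psw'P\cup Psw'sP .
\]
So $sw'$ or $sw's$ lies in $W(g)$, and by induction in $W_{\geq\cO}$ for some $\cO\in\cE(g)$. As $W_{\geq\cO}$ is saturated, it contains $w'$ and $w$.
\end{proof}

\begin{proposition}\label{pr-induce}
Let $g$ be regular semisimple in $G$ and elliptic in $L_J$. Suppose that $W_J(g)=(W_J)_{\geq\cO_J}$ for an elliptic class $\cO_J$ of $W_J$. Then $W(g)=W_{\geq\cO}$, where $\cO$ is the class in $W$ that contains $\cO_J$.
\end{proposition}

\begin{proof}
Let $w\in W(g)$. By Theorem \ref{th-main}, $w\geq vyv^{-1}$, where $v\in W^J$ and $y\geq y_0$ for some $y_0\in\cO_J$. Taking closures in \eqref{eq-levi} gives $vyv^{-1}\geq vy_0v^{-1}$. Hence $w\in W_{\geq\cO}$.

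Conversely, by (c), every element of $\cO_{\min}$ has the form $vyv^{-1}$ with $v\in W^J$ and $y\in\cO_J$. So $\cO_{\min}\subset W(g)$, and Lemma \ref{le-saturated} gives $W_{\geq\cO}\subset W(g)$.
\end{proof}

\subsection{Definite isometries}
Let $V$ and $h$ be as in $\S$\ref{sec-intro}. For two maximal isotropic flags $F$ and $F'$ in $V$, there are hyperbolic pairs $(e_i,e_{-i})$, $1\leq i\leq q$, orthogonal to each other, and a unique signed permutation $w$, such that
\[
F_i=\la e_1,\ldots,e_i\ra,\qquad F'_i=\la e_{w(1)},\ldots,e_{w(i)}\ra\qquad (1\leq i\leq q).
\]
We call $w$ the position of $(F,F')$. For a partition $\lambda$ of $q$, put $c_k=\lambda_1+\cdots+\lambda_k$ and $c_0=0$. Define the signed permutation $w_\lambda$ by
\[
w_\lambda(c_k)=-(c_{k-1}+1),\qquad w_\lambda(i)=i+1\quad\text{if $i$ is not one of the }c_k .
\]
It has negative cycles of lengths $\lambda_1,\lambda_2,\ldots$.

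Call an isometry $g$ of $V$ \emph{definite} if it is diagonalizable on $V_\C$ and $h$ is definite on each eigenspace. In the orthogonal case we allow $\det g=-1$. A definite isometry has a compact centralizer, and its eigenvalues have modulus $1$. Listing the eigenvalues with multiplicity, we define the words $\ep^{(i)}$ and the partition $\pi(g)$ as before. Step $i$ deletes $\pi_i$ letters of each sign, so $\pi(g)$ is a partition of $q$. We put $\pi_i=0$ beyond its last part.

By a trigonometric polynomial of degree at most $d$ we mean a real-valued function on the unit circle of the form $\sum_{|i|\leq d}a_iz^i$. Given $2d$ distinct points $e^{i\theta_j}$, the product $\prod_j\sin\frac12(\theta-\theta_j)$ is such a function. It vanishes exactly at these points, and changes sign at each of them.

\begin{lemma}\label{le-exist}
If $g$ is definite, there is a maximal isotropic flag $F$ such that $(F,gF)$ has position $w_{\pi(g)}$.
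\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. Let $m=\pi_1$. By Lemma \ref{le-constant} and Remark \ref{re-disconnected}, we may move $g$ along any path of definite isometries that keeps the word $\ep^{(1)}$.

We first choose one eigenline from each of the $2m$ runs. When $V$ is real, the choice must be stable under complex conjugation, which permutes the runs. In the symplectic case conjugation reverses Krein signs and so fixes no run, and we choose conjugate lines in conjugate runs. In the orthogonal case we do the same for the runs that are not fixed. A fixed run lies in an arc, centered at $1$ or $-1$, that contains no other eigenvalue. We move its eigenvalues to the center of the arc, and then choose a real eigenline.

The chosen lines determine a non-degenerate $g$-stable subspace $V_1\subset V$. On it $g$ has distinct eigenvalues $z_1,\ldots,z_{2m}$, listed in cyclic order, with alternating Krein signs. On $V'=V_1^\perp$ the isometry $g$ is definite, with word $\ep^{(2)}$.

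The trigonometric polynomials of degree at most $m-1$ form a real vector space of dimension $2m-1$. So there are real numbers $\mu_1,\ldots,\mu_{2m}$, not all zero, with
\begin{equation}\label{eq-mu}
\sum_j\mu_jz_j^{\,i}=0\qquad (|i|<m).
\end{equation}
Apply this to a polynomial $f$ that vanishes at all the points except two adjacent ones, $z_j$ and $z_{j+1}$. We get $\mu_jf(z_j)+\mu_{j+1}f(z_{j+1})=0$, where $f(z_j)$ and $f(z_{j+1})$ are non-zero and have the same sign. It follows that the $\mu_j$ are non-zero and alternate in sign, and that they are unique up to a common factor. We may thus assume that $\mu_j$ has the Krein sign of $z_j$. When $V$ is real, uniqueness shows that $|\mu_j|$ is unchanged when $z_j$ is replaced by $\bar z_j$.

Choose $v_j$ in the $j$-th line with $h(v_j,v_j)=\mu_j$. When $V$ is real, do so compatibly with conjugation. Then $v=\sum v_j$ lies in $V_1$ and is a cyclic vector for $g$ on $V_1$. By \eqref{eq-mu}, $h(g^iv,v)=0$ for $|i|<m$. Also $h(g^mv,v)\neq0$, since the vectors $g^iv$ with $-m<i\leq m$ form a basis of $V_1$.

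Put $e_i=g^{i-1}v$ for $1\leq i\leq m$. These vectors span an isotropic subspace. The vector $ge_m$ is isotropic and is orthogonal to $e_2,\ldots,e_m$, but not to $e_1$. So we can complete $e_1,\ldots,e_m$ to a hyperbolic basis of $V_1$ in which $e_{-1}$ is a multiple of $ge_m$. The flag spanned by $e_1,\ldots,e_m$ and its image under $g$ are thus in position $w_{(m)}$ in $V_1$.

By induction, $V'$ has a flag in position $w_{(\pi_2,\pi_3,\ldots)}$ with its image. Placing it after the flag in $V_1$ gives $F$.
\end{proof}

\begin{lemma}\label{le-poly}
Let $g$ be definite, let $k\geq1$, and put $d=\pi_{k+1}$. There is a trigonometric polynomial $f$ of degree at most $d$, non-zero at the eigenvalues of $g$, whose sign differs from the Krein sign at exactly $\sum_{i\leq k}(\pi_i-d)$ eigenvalues, counted with multiplicity.
\end{lemma}

\begin{proof}
If $d=0$, take $f$ to be a constant, with the sign of the letters that are never deleted if there are any. Assume that $d>0$.

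We show by descending induction on $i\leq k+1$ that $\ep^{(i)}$ can be cut into $2d$ arcs, colored alternately $+$ and $-$, with two properties. Each arc begins and ends with a letter of its own color, and exactly $\sum_{j=i}^k(\pi_j-d)$ letters differ from the color of their arc. For $i=k+1$, take the runs as the arcs.

Suppose that $\ep^{(i+1)}$ has been cut in this way, and regard it as a subword of $\ep^{(i)}$. For each arc, take its last letter $a$, and cut $\ep^{(i)}$ just after the run of $\ep^{(i)}$ that contains $a$. The letter of $\ep^{(i+1)}$ that follows $a$ has the opposite sign, so it is not in this run. Thus each new cut lies in the same gap of $\ep^{(i+1)}$ as the old one, and the old letters keep their colors.

Each new arc is a union of runs of $\ep^{(i)}$, and its first and last runs have its own color. So it consists of $2r+1$ runs for some $r$, of which $r$ have the wrong sign. There are $2\pi_i$ runs and $2d$ arcs, so the numbers $r$ add up to $\pi_i-d$. Each run contains exactly one letter that is not in $\ep^{(i+1)}$. This completes the induction.

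For $i=1$, the cuts separate letters of opposite signs, so they lie between distinct eigenvalues. Take $f$ to change sign exactly at the cuts, with the sign of the color on each arc.
\end{proof}

\begin{lemma}\label{le-bound}
Let $g$ be definite. If $(F,gF)$ has position $w_\lambda$ for some flag $F$, then
\[
\lambda_1+\cdots+\lambda_k\leq\pi_1+\cdots+\pi_k\qquad\text{for all }k.
\]
\end{lemma}

\begin{proof}
We may assume that $k$ is at most the number of parts of $\lambda$. Let $U\subset V_\C$ be the complex span of $F_{c_k}$. It is isotropic for $h$. By the definition of $w_\lambda$, the subspace $U\cap gU$ has codimension $k$ in $U$. Take $d$ and $f$ as in Lemma \ref{le-poly}, and put
\[
U_d=U\cap g^{-1}U\cap\cdots\cap g^{-d}U .
\]
Then $\dim U_d\geq c_k-kd$.

For $x,y\in U_d$ and $0\leq i\leq d$, we have $h(g^ix,y)=0$ and $h(g^{-i}x,y)=h(x,g^iy)=0$. So $U_d$ is isotropic for the Hermitian form $h(f(g)x,y)$. This form is non-degenerate, and its negative index is $\sum_{i\leq k}(\pi_i-d)$. Therefore
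\[
c_k-kd\leq\dim U_d\leq\pi_1+\cdots+\pi_k-kd. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th-classical}}
The elliptic classes in $W$ are the classes $\cO_\lambda$ of the elements $w_\lambda$. Here $\lambda$ is a partition of $q$, with an even number of parts if $G=SO(q,q)$. The element $w_\lambda$ has minimal length in $\cO_\lambda$ \cite[$\S$3.4]{GP}. We also use a result of J. Adams, X. He and S. Nie \cite[$\S$4]{AHN}: if $\lambda\leq\pi$ in the dominance order, then some element of minimal length in $\cO_\pi$ lies below some element of minimal length in $\cO_\lambda$. By (b) and Lemma \ref{le-saturated}, this gives
\begin{equation}\label{eq-order}
W_{\geq\cO_\lambda}\subset W_{\geq\cO_\pi}\qquad\text{for }\lambda\leq\pi .
\end{equation}

Suppose first that all eigenvalues of $g$ have modulus $1$. Then $g$ is definite and elliptic. Put $\pi=\pi(g)$. By Lemma \ref{le-exist}, $\cO_\pi\in\cE(g)$. For $SO(q,q)$, the flag found there may belong to either of the two families of flags. In that case one gets $w_\pi$ or its image under the diagram automorphism, and both have minimal length in $\cO_\pi$.

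If $\cO_\lambda\in\cE(g)$, then $w_\lambda\in W(g)$ by (b), and $\lambda\leq\pi$ by Lemma \ref{le-bound}. Proposition \ref{pr-elliptic} and \eqref{eq-order} now give $W(g)=W_{\geq\cO_\pi}$, as required.

For general $g$, write
\[
V=V'\oplus\bigoplus_j(E_j\oplus E_j^*).
\]
Here $V'$ carries the eigenvalues of modulus $1$, the $E_j$ are the irreducible $g$-stable subspaces with eigenvalues of modulus greater than $1$, and $E_j^*$ is the $g$-stable subspace dual to $E_j$. Then $g$ is elliptic in the Levi subgroup $G'\times\prod_jGL(E_j)$, where $G'$ is the group of the same kind as $G$ on $V'$. After conjugation, this Levi subgroup is some $L_J$.

Each $E_j$ is a line or a real plane. A line contributes a trivial factor to $W_J$. On a plane, $g$ has no real eigenvector, so its class in $GL(E_j)$ meets only the cell of the transposition. With the case already treated, this shows that $W_J(g)=(W_J)_{\geq\cO_J}$ for an elliptic class $\cO_J$ of $W_J$ contained in $\cO(g)$. Proposition \ref{pr-induce} completes the proof of Theorem \ref{th-classical}.

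\begin{proof}[Proof of Corollary \ref{co-length}]
By Theorem \ref{th-classical}, the least length in $W(g)$ is $l(w_\pi)$, which is the number stated. The class $\cO_\pi$ is $\{w_0\}$ exactly when $\pi=(1,\ldots,1)$, that is, when $\pi_1=1$.
\end{proof}

\begin{example}\label{ex-G2}
Let $G$ be split of type $G_2$, and let $c$ be a Coxeter element. The elliptic classes in $W$ are those of $c$, $c^2$ and $w_0$, with minimal lengths $2$, $4$ and $6$. Lusztig's map sends the first two to the regular and the subregular unipotent class.

Up to conjugacy there are three Weyl chambers of elliptic elements $X$. Let $K$ be a maximal compact subgroup whose Lie algebra contains $X$. The complexified tangent space of $G/K$ is $S^3\C^2\otimes\C^2$. By \cite{Ro, SV}, $\AC(X)$ corresponds under the Kostant--Sekiguchi bijection to the $K_\C$-saturation of the sum of the non-compact root spaces that are positive for $X$. For the three chambers these saturations have dimensions $6$, $5$ and $5$. The last two are different, since only one of them consists of decomposable tensors. So one cone contains regular nilpotent elements, and the other two are the closures of the two real forms of the subregular orbit.

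The real regular unipotent elements form one class, and this class meets $BcB$. No other unipotent class meets $BcB$. Over $\C$, the subregular class meets $Bc^2B$ in a single orbit of the Borel subgroup \cite{L2}. By \cite[Theorem 5.2]{L1}, the stabilizer is abelian of order dividing $\det(1-c^2)=3$. A group of odd order has trivial Galois cohomology over $\R$, so the real points of this orbit form exactly one $B$-orbit. Thus exactly one of the two real subregular classes meets $Bc^2B$, and no smaller unipotent class does.

By \eqref{eq-split} and Proposition \ref{pr-elliptic}, the sets $W(g)$ for the three chambers are
\[
\{w:\ l(w)\geq2\},\qquad\{w:\ l(w)\geq4\},\qquad\{w_0\}.
\]
The last two chambers give the same complex nilpotent orbit but different sets $W(g)$. So in Theorem \ref{th-main} the real wave front set cannot be replaced by its complexification.
\end{example}

\end{document}
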